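# A short proof of Gaussian fluctuations for mixed $p$-spin models with external field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Dey and Panchenko proved that the free energy of a mixed $p$-spin model with external field has variance of order $N$. For even interactions they also proved a central limit theorem with explicit variance. We give short proofs of both results. The variance bound is elementary and has explicit constants. For the central limit theorem we do not quote disorder chaos. We prove it for weakly correlated disorders by one interpolation, and analytic continuation then gives every correlation below one. The proof also extends to odd interactions, which answers a question of those authors.

## 1. Results

Let $\beta_p\ge0$, not all zero, satisfy $\sum_{p\ge1}2^p\beta_p^2<\infty$. Put $\xi(x)=\sum_{p\ge1}\beta_p^2x^p$. For $\sigma\in\{\pm1\}^N$ and independent standard Gaussians $g_{i_1\dots i_p}$, let

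$$Y(\sigma)=\sum_{p\ge1}\frac{\beta_p}{N^{(p-1)/2}}\sum_{i_1,\dots,i_p\le N}g_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p},\qquad f_N=\log\sum_\sigma e^{Y(\sigma)+h\sum_i\sigma_i}.$$

Then $\mathbb EY(\sigma)Y(\tau)=N\xi(R(\sigma,\tau))$, where $R(\sigma,\tau)=\sigma\cdot\tau/N$. Throughout, the external field is present: $h^2+\beta_1^2>0$.

**Theorem 1.** Let $K=e^{2\xi'(1)}$, $a=\dfrac{\sinh 2|h|}{K+\cosh 2h}$ and $b=\dfrac2{1+K\cosh 2h}$. For every $N\ge1$,

$$0<\xi(a^2)+\tfrac12\beta_1^4b^2\le \frac{\operatorname{Var}f_N}{N}\le\xi(1).$$

We now define the limiting variance as in [CDP]. Let $\chi_q$ denote a centered Gaussian variable of variance $\xi'(q)$. For a probability measure $\mu$ on $[0,1]$, let $\Phi_\mu$ solve the Parisi equation

$$\partial_q\Phi_\mu=-\tfrac12\xi''(q)\big(\partial_{xx}\Phi_\mu+\mu[0,q]\,(\partial_x\Phi_\mu)^2\big),\qquad \Phi_\mu(1,x)=\log(2\cosh x).$$

Put

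$$\mathcal P(\mu)=\mathbb E\Phi_\mu(0,h+\chi_0)-\tfrac12I(\mu),\qquad I(\mu)=\int_0^1q\,\xi''(q)\,\mu[0,q]\,dq .$$

Let $\mu_P$ be the minimizer of $\mathcal P$, and let $d=\min\operatorname{supp}\mu_P$. If $\xi''\equiv0$, every measure is a minimizer and we take $\mu_P=\delta_1$. For $0\le t<1$ and $0\le s\le d$, set

$$\varphi_t(s)=\mathbb E\,\partial_x\Phi_{\mu_P}(d,h+\chi^1)\,\partial_x\Phi_{\mu_P}(d,h+\chi^2),$$

where $(\chi^1,\chi^2)$ is centered Gaussian with variances $\xi'(d)$ and covariance $t\xi'(s)$. By Lemma 3 below, $\varphi_t$ has a unique fixed point $u_t\in[0,d]$, and

$$\nu:=\int_0^1\xi(u_t)\,dt>0.$$

**Theorem 2.** As $N\to\infty$, we have $N^{-1}\operatorname{Var}f_N\to\nu$ and, for a standard Gaussian $g$,

$$d_{\rm TV}\Big(\frac{f_N-\mathbb Ef_N}{\sqrt{\nu N}},\,g\Big)\to0 .$$

### Previous work

Chen, Dey and Panchenko [CDP] proved Theorem 1 with an unspecified lower constant. They used the Parisi formula and a Guerra bound for two coupled systems. They proved Theorem 2 in the *even case*, where $\beta_p=0$ for all odd $p\ge3$, and asked for the extension to odd interactions. Recent papers still quote the result in the even form [AL, DK].

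Their proof of Theorem 2 applies Stein's method to Chen's disorder chaos theorem [C1], which carries the difficulty. The simplest earlier proof of that theorem known to me is in [C2], and it also covers some convex $\xi$ with odd terms. It bounds a constrained two-system free energy at every overlap value, using a stochastic control representation of a two-dimensional Parisi equation. The short proofs of chaos by Chatterjee [Ch1] and Eldan [E] concern zero field.

### What is new

Theorem 1 is proved without any Parisi theory.

For Theorem 2, the main observation is that the mean square distance between $u_t$ and the overlap of two $t$-correlated systems is a uniformly bounded holomorphic function of $t$. It is therefore enough to treat small $t$. For small $t$, the quadratic coupling of Guerra and Toninelli [GT], originally a high-temperature method, works at every temperature. Jensen's inequality bounds the endpoint of the interpolation.

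This removes the constrained free energies, the two-dimensional Parisi equation, the case analysis over overlap values, and the stochastic control. Sections 4 and 5 prove the theorem of [CDP] in full. Section 6 is needed only for the extension to odd interactions.

The positivity of expansions in the correlation parameter was exploited for chaos in [Ch1]. The final Stein step is that of [CDP], following [Ch2].

## 2. Standard tools

**Gaussian facts** (see [NP] and [P1, §1.2]). Let $X$ be a centered Gaussian vector with covariance $C$. Jointly Gaussian copies $X^1,X^2$ of $X$ are *$t$-correlated* if their cross-covariance is $tC$. For bounded $F$,

$$\mathbb EF(X^1)F(X^2)=\sum_{k\ge0}b_kt^k,\qquad \sum_kb_k=\mathbb EF(X)^2,\tag{1}$$

where $b_k\ge0$ is the squared norm of the degree-$k$ Hermite component of $F$. For Lipschitz $C^1$ functions $A,B$,

$$\operatorname{Cov}(A(X),B(X))=\int_0^1\sum_{i,j}C_{ij}\,\mathbb E\,\partial_iA(X^1)\,\partial_jB(X^2)\,dt.\tag{2}$$

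Suppose $X_s$ is a centered Gaussian process on a countable set, with bounded covariance $C_s$ that is affine in $s$. For summable positive weights $w_i$,

$$\frac d{ds}\mathbb E\log\sum_iw_ie^{X_s(i)}=\tfrac12\mathbb E\big\langle \partial_sC_s(i,i)-\partial_sC_s(i,i')\big\rangle,\tag{3}$$

where $i,i'$ are independent samples from the associated Gibbs measure. Stein's lemma says that, for integrable $W$,

$$d_{\rm TV}(W,g)\le\sup\big\{|\mathbb E[W\psi(W)-\psi'(W)]|:\psi\in C^1,\ |\psi'|\le2\big\}.\tag{4}$$

**The Parisi formula** [T1, P2] states that $\mathbb Ef_N/N\to\mathcal P(\mu_P)$. The earlier proofs use it too. We need only this statement about a single system.

**Regularity** [G, AC]. The function $\Phi_\mu(q,\cdot)$ is even. Its first two $x$-derivatives are jointly continuous, with $|\partial_x\Phi_\mu|\le1$ and $0<\partial_{xx}\Phi_\mu\le1$. If $\mu_n\to\mu$ weakly, then $\Phi_{\mu_n}\to\Phi_\mu$ uniformly. By convexity, $\partial_x\Phi_{\mu_n}\to\partial_x\Phi_\mu$ pointwise.

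**Ruelle cascades** [P1, Theorem 2.9 and §3.1]. Suppose $\mu$ has support $\{d=q_0<\dots<q_r=1\}$. For $j<r$, put $m_j=\mu[0,q_j]\in(0,1)$ and

$$T_jF(x)=\frac1{m_j}\log\mathbb E\exp\big(m_jF(x+c_jg)\big),\qquad c_j^2=\xi'(q_{j+1})-\xi'(q_j).$$

Here $g$ is a standard Gaussian vector of the same dimension as $x$. The Cole–Hopf transform gives $\Phi_\mu(q_j,\cdot)=T_j\Phi_\mu(q_{j+1},\cdot)$.

For $\alpha,\alpha'\in\mathbb N^r$, write $q_{\alpha\alpha'}=q_j$ if their longest common prefix has length $j$. Let $z(\alpha)\in\mathbb R^N$ have independent centered Gaussian coordinates, each with covariance $\xi'(q_{\alpha\alpha'})-\xi'(d)$. Let $y(\alpha)$ be centered Gaussian with covariance $\theta(q_{\alpha\alpha'})$, where $\theta(q)=q\xi'(q)-\xi(q)$. There are random probability weights $(v_\alpha)$, independent of $z$ and $y$, such that for Lipschitz $F$,

$$\mathbb E\log\sum_\alpha v_\alpha e^{F(x+z(\alpha))}=T_0\cdots T_{r-1}F(x),\qquad \mathbb E\log\sum_\alpha v_\alpha e^{\sqrt Ny(\alpha)}=\frac N2I(\mu).\tag{5}$$

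If $r=0$, there is a single index, of weight one.

## 3. Proof of Theorem 1

The upper bound follows from (2), since the gradient of $f_N$ in $Y$ is a probability vector.

For the lower bound we keep only the lowest-order dependence on each coupling, in the spirit of [WA]. The processes $Y(\sigma)$ and $Y(-\sigma)$ have the same law, so assume $h\ge0$. Write $\langle\cdot\rangle$ for the Gibbs average and $m=N^{-1}\sum_i\sigma_i$.

Apply Bessel's inequality to the orthonormal variables $g_{i_1\dots i_p}$ and $(g_i^2-1)/\sqrt2$. By Gaussian integration by parts, the corresponding coefficients of $f_N$ are

$$\beta_pN^{(1-p)/2}\,\mathbb E\langle\sigma_{i_1}\cdots\sigma_{i_p}\rangle\qquad\text{and}\qquad \beta_1^2\,\mathbb E[1-\langle\sigma_i\rangle^2]/\sqrt2.$$

Cauchy–Schwarz over the indices then gives

$$\frac{\operatorname{Var}f_N}N\ge\sum_p\beta_p^2\big(\mathbb E\langle m^p\rangle\big)^2+\frac{\beta_1^4}2\big(\mathbb E[1-\langle\sigma_1\rangle^2]\big)^2 .$$

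It suffices to show that $\mathbb E\langle m^p\rangle\ge a^p$ and $\mathbb E[1-\langle\sigma_1\rangle^2]\ge b$.

Write the Hamiltonian as $H_0(\rho)+\sigma_1(h+V(\rho))$, where $\rho=(\sigma_2,\dots,\sigma_N)$. The process $V$ collects the terms containing $\sigma_1$ an odd number of times. It is centered Gaussian, independent of $H_0$, and has variance at most $\sum_p p\beta_p^2=\xi'(1)$. With $\langle\cdot\rangle_0$ the Gibbs average for $H_0$, Jensen's inequality gives

$$\langle\sigma_1\rangle=\tanh(h+L),\qquad e^{2L}:=\frac{\langle e^V\rangle_0}{\langle e^{-V}\rangle_0}\le\langle e^{V}\rangle_0^2\le\langle e^{2V}\rangle_0 .$$

Replacing $V$ by $-V$ shows that $L$ is symmetric. Hence $\mathbb E\cosh2L=\mathbb Ee^{2L}\le K$. By symmetry and Jensen's inequality,

$$\mathbb E\langle m\rangle=\mathbb E\frac{\sinh2h}{\cosh2h+\cosh2L}\ge a,\qquad \mathbb E[1-\langle\sigma_1\rangle^2]=\mathbb E\frac2{1+\cosh(2h+2L)}\ge b .$$

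For even $p$, Jensen's inequality now gives $\mathbb E\langle m^p\rangle\ge a^p$.

Let $p$ be odd. Given $Y$, the Gibbs law of $m$ at field $h$ is its law at field $-h$ reweighted by the nondecreasing function $e^{2hNm}$. We can therefore couple samples $m_\pm$ at fields $\pm h$ so that $m_+\ge m_-$. After averaging over $Y$, the variable $m_-$ has the law of $-m_+$. Since $x^p-y^p\ge2((x-y)/2)^p$ for $x\ge y$,

$$2\mathbb Em_+^p=\mathbb E(m_+^p-m_-^p)\ge2\,\mathbb E\Big(\frac{m_+-m_-}2\Big)^p\ge2(\mathbb Em_+)^p\ge2a^p.\qquad\square$$

## 4. Reduction of Theorem 2 to small correlations

Let $\mathcal C$ be the class of power series $\sum_ka_kt^k$ with $a_k\ge0$ and $\sum_ka_k\le1$. They are holomorphic and bounded by $1$ on the open unit disc.

The existence, uniqueness and positivity of $u_t$ are known [C1, CDP]. We include a proof.

**Lemma 3.** For $0\le t<1$, the map $\varphi_t$ has a unique fixed point $u_t\in[0,d]$. It is positive for $t>0$, and $t\mapsto u_t$ belongs to $\mathcal C$.

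*Proof.* Put $\Gamma(q)=\mathbb E(\partial_x\Phi_{\mu_P}(q,h+\chi_q))^2$. We first show that $\Gamma(d)\le d$. This is clear if $d=1$.

If $d<1$, form $\mu_\varepsilon$ by moving the mass of $\mu_P$ in $[d,d+\varepsilon]$ to $d+\varepsilon$. Then $\Phi_{\mu_\varepsilon}$ equals $\Phi_{\mu_P}$ for $q\ge d+\varepsilon$, and it solves the backward heat equation for smaller $q$. The Parisi equation also gives

$$\frac d{dq}\mathbb E\Phi_{\mu_P}(q,h+\chi_q)=-\tfrac12\xi''(q)\,\mu_P[0,q]\,\Gamma(q).$$

Therefore

$$0\le\mathcal P(\mu_\varepsilon)-\mathcal P(\mu_P)=\frac12\int_d^{d+\varepsilon}\xi''(q)\,\mu_P[0,q]\,\big(q-\Gamma(q)\big)\,dq .$$

The weight $\xi''(q)\mu_P[0,q]$ is positive for $q>d$, so continuity forces $\Gamma(d)\le d$.

The function $\partial_x\Phi_{\mu_P}(d,\cdot)$ is odd and strictly increasing, and $h+\chi_d$ is not almost surely zero. Thus $d\ge\Gamma(d)>0$. By (1),

$$\varphi_t(s)=\sum_{k\ge0}b_k\Big(\frac{t\xi'(s)}{\xi'(d)}\Big)^k,\qquad b_k\ge0,\qquad\sum_kb_k=\Gamma(d)\le d .$$

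Strict monotonicity gives $b_1>0$. Together with oddness, it gives $b_0>0$ if $h\ne0$. So $\varphi_t$ is nonnegative, nondecreasing and convex, with $\varphi_t(d)<d$. It therefore has exactly one fixed point in $[0,d]$. For $t>0$,

$$u_t\ge\varphi_t(0)\ge b_0+b_1t\beta_1^2/\xi'(d)>0.$$

Finally, the iterates $0,\varphi_t(0),\varphi_t(\varphi_t(0)),\dots$ increase to $u_t$. The power series of $\varphi_t(s)$ in $(t,s)$ has nonnegative coefficients. By induction, the iterates belong to $\mathcal C$ and each coefficient is nondecreasing along the sequence. Their limit belongs to $\mathcal C$ by monotone convergence. $\square$

Let $Y^1,Y^2$ be $t$-correlated copies of $Y$. Let $\langle\cdot\rangle_t$ average over independent samples $\sigma,\tau$ from their two Gibbs measures, both with field $h$. Write $R=R(\sigma,\tau)$ and

$$D_N(t)=\mathbb E\langle(R-u_t)^2\rangle_t .$$

**Proposition 4.** If $0\le t<1$ and $t\,\xi''(1)\le1/8$, then $D_N(t)\to0$.

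*Proof of Theorem 2 from Proposition 4.* For each $k$,

$$\mathbb E\langle R^k\rangle_t=N^{-k}\sum_{i_1,\dots,i_k}\mathbb E\,\langle\sigma_{i_1}\cdots\sigma_{i_k}\rangle_t\,\langle\tau_{i_1}\cdots\tau_{i_k}\rangle_t .$$

Each summand has the form (1) with $|F|\le1$, so this function belongs to $\mathcal C$. By Lemma 3,

$$D_N(t)=\mathbb E\langle R^2\rangle_t-2u_t\,\mathbb E\langle R\rangle_t+u_t^2$$

extends holomorphically to the unit disc, with $|D_N|\le4$.

By Montel's theorem, every subsequence of $(D_N)$ has a further subsequence that converges locally uniformly. The limit vanishes on an interval by Proposition 4, so it vanishes identically. Hence

$$D_N(t)\to0\qquad\text{for every }t\in[0,1).\tag{6}$$

Let $W=W(Y)=(f_N-\mathbb Ef_N)/\sqrt{\nu N}$. The gradient of $f_N$ in $Y$ is the Gibbs measure. For $\psi$ as in (4), formula (2) therefore gives

$$\mathbb E[W\psi(W)-\psi'(W)]=\frac1\nu\int_0^1\mathbb E\Big[\psi'\big(W(Y^2)\big)\,\big\langle\xi(R)-\xi(u_t)\big\rangle_t\Big]dt .$$

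The absolute value is at most $2\nu^{-1}\xi'(1)\int_0^1\sqrt{D_N(t)}\,dt$. This tends to zero by (6) and bounded convergence, so (4) gives convergence in total variation. Taking $\psi(x)=x$ gives convergence of the variance. $\square$

## 5. Proof of Proposition 4 in the even case

Fix a measure $\mu$ with support $\{d=q_0<\dots<q_r=1\}$. Use the cascade notation of Section 2, and write $\Phi_j=\Phi_\mu(q_j,\cdot)$. For $x\in\mathbb R^N$, let $\pi_x$ be the product measure on $\{\pm1\}^N$ with means $\Phi_0'(x_i)$.

**Lemma 5.** For every $w:\{\pm1\}^N\to(0,\infty)$ and $x\in\mathbb R^N$,

$$\mathbb E\log\sum_{\sigma,\alpha}v_\alpha\,w(\sigma)\,e^{(x+z(\alpha))\cdot\sigma}\le\sum_i\Phi_0(x_i)+\log\sum_\sigma\pi_x(\sigma)w(\sigma).$$

*Proof.* Define

$$A_j(x)=\sum_\sigma w(\sigma)\prod_i\frac{1+\sigma_i\Phi_j'(x_i)}2,\qquad F_j(x)=\sum_i\Phi_j(x_i)+\log A_j(x).$$

Then $F_r(x)=\log\sum_\sigma w(\sigma)e^{x\cdot\sigma}$, and $F_0(x)$ is the claimed bound. By (5) and the monotonicity of $T_j$, it suffices to prove $T_jF_{j+1}\le F_j$.

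Put $X=x+c_jg$, and let $\widetilde{\mathbb E}$ be expectation under the probability density $\prod_ie^{m_j(\Phi_{j+1}(X_i)-\Phi_j(x_i))}$. The $X_i$ remain independent. Differentiating $\Phi_j=T_j\Phi_{j+1}$ gives $\widetilde{\mathbb E}\Phi_{j+1}'(X_i)=\Phi_j'(x_i)$. Hence $\widetilde{\mathbb E}A_{j+1}(X)=A_j(x)$. Since $m_j\le1$, Jensen's inequality yields

$$T_jF_{j+1}(x)=\sum_i\Phi_j(x_i)+\frac1{m_j}\log\widetilde{\mathbb E}\big[A_{j+1}(X)^{m_j}\big]\le F_j(x).\qquad\square$$

**The interpolation.** We run Guerra's interpolation [G], in the form of [ASS], on both systems, and add a quadratic coupling as in [GT]. Write

$$u=u_t,\qquad Q(\sigma,\tau)=(R(\sigma,\tau)-u)^2.$$

Take two independent copies $(v^\ell,z^\ell,y^\ell)$, $\ell=1,2$, of the cascade variables. Take i.i.d. centered Gaussian pairs $(\chi_i^1,\chi_i^2)_{i\le N}$ with variances $\xi'(d)$ and covariance $t\xi'(u)$. These families are independent of each other and of $(Y^1,Y^2)$. For $0\le s\le1$, set

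$$H_s^\ell(\sigma,\alpha)=\sqrt s\,\big(Y^\ell(\sigma)+\sqrt Ny^\ell(\alpha)\big)+\sqrt{1-s}\,\big(\chi^\ell+z^\ell(\alpha)\big)\cdot\sigma+h\sum_i\sigma_i,$$

$$\Psi(s)=\mathbb E\log\sum_{\sigma,\alpha,\tau,\gamma}v^1_\alpha v^2_\gamma\exp\Big(H_s^1(\sigma,\alpha)+H_s^2(\tau,\gamma)+\frac{2-s}8NQ(\sigma,\tau)\Big).$$

Let $\Delta(x,q)=\xi(x)-\xi(q)-\xi'(q)(x-q)$. The covariances satisfy

$$\begin{aligned}\partial_s\operatorname{Cov}\big(H_s^\ell(\sigma,\alpha),H_s^\ell(\sigma',\alpha')\big)&=N\Delta\big(R(\sigma,\sigma'),q_{\alpha\alpha'}\big),\\ \partial_s\operatorname{Cov}\big(H_s^1(\sigma,\alpha),H_s^2(\tau,\gamma)\big)&=Nt\big[\Delta(R(\sigma,\tau),u)-\theta(u)\big].\end{aligned}$$

Let $\langle\cdot\rangle$ be the Gibbs average associated with $\Psi(s)$, with primes marking a second independent sample. In (3), the constants $\theta(u)$ cancel and $\Delta(1,1)=0$. Thus

$$\begin{aligned}\frac{\Psi'(s)}N={}&-\tfrac12\,\mathbb E\big\langle\Delta(R(\sigma,\sigma'),q_{\alpha\alpha'})+\Delta(R(\tau,\tau'),q_{\gamma\gamma'})\big\rangle\\ &+t\,\mathbb E\big\langle\Delta(R(\sigma,\tau),u)-\Delta(R(\sigma,\tau'),u)\big\rangle-\tfrac18\,\mathbb E\langle Q(\sigma,\tau)\rangle .\end{aligned}\tag{7}$$

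Taylor's theorem gives

$$|\Delta(x,u)|\le\tfrac12\xi''(1)(x-u)^2\qquad(|x|\le1).\tag{8}$$

In the even case $\xi$ is convex on $[-1,1]$, so $\Delta\ge0$. The only positive term in (7) is then $t\,\mathbb E\langle\Delta(R(\sigma,\tau),u)\rangle$. By (8) and $t\xi''(1)\le1/8$, the last term absorbs it. Hence

$$\Psi(1)\le\Psi(0).\tag{9}$$

This is the only use of evenness.

**The endpoints.** At $s=1$ the sums over $\alpha$ and $\gamma$ factor out. By (5) and Jensen's inequality,

$$\Psi(1)=2\mathbb Ef_N+NI(\mu)+\mathbb E\log\langle e^{NQ/8}\rangle_t\ge2\mathbb Ef_N+NI(\mu)+\frac N8D_N(t).\tag{10}$$

At $s=0$, condition on $x_i^\ell=h+\chi_i^\ell$. Apply Lemma 5 to the sum over $(\sigma,\alpha)$ with the second cascade held fixed. Then apply it to the sum over $(\tau,\gamma)$. This gives

$$\Psi(0)\le2N\,\mathbb E\Phi_0(h+\chi_d)+\mathbb E\log\sum_{\sigma,\tau}\pi_{x^1}(\sigma)\pi_{x^2}(\tau)e^{NQ(\sigma,\tau)/4}.\tag{11}$$

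Move the last expectation inside the logarithm by Jensen's inequality. Under the averaged measure $\mathbb E[\pi_{x^1}\otimes\pi_{x^2}]$, the signs $\eta_i=\sigma_i\tau_i$ are i.i.d. with mean

$$\bar u(\mu)=\mathbb E\,\Phi_0'(h+\chi_1^1)\,\Phi_0'(h+\chi_1^2).$$

Also $\mathbb E\Phi_0(h+\chi_d)=\mathcal P(\mu)+\frac12I(\mu)$, because $\Phi_\mu$ solves the backward heat equation on $[0,d)$. Combining (9)–(11),

$$\frac N8D_N(t)\le2\big(N\mathcal P(\mu)-\mathbb Ef_N\big)+\log\mathbb Ee^{S^2/4},\qquad S=\frac1{\sqrt N}\sum_i(\eta_i-u).$$

Keep $N$ fixed and let $\mu\to\mu_P$ weakly through measures of the allowed form. Then $\mathcal P(\mu)\to\mathcal P(\mu_P)$ and $\bar u(\mu)\to\varphi_t(u)=u$. So the same inequality holds with $\mathcal P(\mu_P)$ and with signs of mean exactly $u$.

For these signs, Hoeffding's lemma gives $\mathbb Ee^{\lambda S}\le e^{\lambda^2/2}$. With an independent standard Gaussian $g$,

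$$\mathbb Ee^{S^2/4}=\mathbb Ee^{gS/\sqrt2}\le\mathbb Ee^{g^2/4}=\sqrt2 .$$

We conclude that

$$D_N(t)\le16\Big(\mathcal P(\mu_P)-\frac{\mathbb Ef_N}N\Big)+\frac3N.\tag{12}$$

The right side tends to zero by the Parisi formula. $\square$

Both theorems of [CDP] are now proved.

## 6. Odd interactions

For general $\xi$, the function $\Delta$ may be negative. Only (9) needs to be replaced, and we treat the two lines of (7) separately.

**The second line is still nonpositive.** Fix all the disorder. The Gibbs measure on pairs $((\sigma,\alpha),(\tau,\gamma))$ has density $e^{\lambda Q}/Z$ with respect to a product measure $\rho$, where $\lambda=(2-s)N/8>0$. Put

$$U=Q(\sigma,\tau)+Q(\sigma',\tau'),\qquad V=Q(\sigma,\tau')+Q(\sigma',\tau).$$

Exchanging $(\tau,\gamma)$ with $(\tau',\gamma')$ preserves $\rho^{\otimes2}$ and exchanges $U$ with $V$. Therefore

$$\langle U-V\rangle=\frac1{2Z^2}\int(U-V)\big(e^{\lambda U}-e^{\lambda V}\big)\,d\rho^{\otimes2}\ge0 .$$

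That is, $\langle Q(\sigma,\tau')\rangle\le\langle Q(\sigma,\tau)\rangle$. By (8), the second line of (7) is at most

$$\big(t\xi''(1)-\tfrac18\big)\,\mathbb E\langle Q(\sigma,\tau)\rangle\le0 .$$

**The first line** is handled as in Guerra's bound for a single system with odd interactions [T2]. We use Talagrand's positivity principle in the form of [P3, Theorem 1]:

> For every $\varepsilon>0$ there is $\kappa$, depending only on $\varepsilon$, with the following property. Let
> $$\zeta(\sigma)=\kappa\sum_{k\ge1}2^{-k}x_kN^{-k/2}\sum_{i_1,\dots,i_k}g'_{i_1\dots i_k}\sigma_{i_1}\cdots\sigma_{i_k},$$
> where the $x_k$ are uniform on $[0,1]$, the $g'$ are standard Gaussian, and all are independent. Reweight any probability measure on $\{\pm1\}^N$ by $e^\zeta$, and draw two independent samples. Averaged over $\zeta$, the probability that their overlap is at most $-\varepsilon$ is at most $\varepsilon$.

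Add $\zeta^1(\sigma)+\zeta^2(\tau)$ to the exponent in $\Psi$, where $\zeta^1,\zeta^2$ are independent copies of $\zeta$. Given the $x_k$, each is centered Gaussian with variance at most $\kappa^2$. By Jensen's inequality, $\Psi(s)$ increases by an amount in $[0,\kappa^2]$. Formula (7) and the exchange argument hold unchanged for the perturbed system.

Condition on everything except $\zeta^1$, and apply the principle to the marginal law of $\sigma$. With $x_-=\max(-x,0)$, this gives $\mathbb E\langle R(\sigma,\sigma')_-\rangle\le2\varepsilon$. The same holds for $\tau$.

For $q\in[0,1]$, the function $\Delta(\cdot,q)$ is nonnegative on $[0,1]$ and $2\xi'(1)$-Lipschitz on $[-1,1]$. Hence $\Delta(x,q)\ge-2\xi'(1)x_-$, and the first line of (7) is at most $4\xi'(1)\varepsilon$. For the unperturbed $\Psi$ we obtain

$$\Psi(1)\le\Psi(0)+4\xi'(1)\varepsilon N+\kappa^2 .$$

The error does not depend on $\mu$. Using this bound in place of (9) adds $32\xi'(1)\varepsilon+8\kappa^2/N$ to the right side of (12). Let $N\to\infty$ and then $\varepsilon\to0$. This proves Proposition 4, and hence Theorem 2, for every mixture. $\square$
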